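\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\rc}{\rho_{\mathrm{conv}}}
\newcommand{\ri}{\rho_{\mathrm{iso}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sharper Bounds on the Sherali-Adams Rank of\\ Graph Isomorphism Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malkin showed that the Sherali-Adams hierarchy of Tinhofer's polytope can need $\Omega(n)$ levels to reach the convex hull of the isomorphisms between two $n$-vertex graphs.
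We show that the worst case lies between $n/42-O(1)$ and $n/11+o(n)$, and that $n/12+o(n)$ levels suffice when the graphs are not isomorphic.
It follows that the largest Weisfeiler-Lehman dimension of an $n$-vertex graph lies between $n/42-O(1)$ and $n/12+o(n)$.
The best previous bounds, due to Schneider and Schweitzer, were $0.0105n-o(n)$ and $0.15n+o(n)$.
\end{abstract}

\section{Introduction}

The lift-and-project method of Sherali and Adams \cite{SA} turns a linear relaxation of a $0/1$ problem into a chain of relaxations that ends at the convex hull of the integer points.
The level at which the chain gets there, its \emph{rank}, measures how far the problem is from being solved by local reasoning.

For graph isomorphism, Malkin \cite{Malkin} and Atserias and Maneva \cite{AM} found that the levels of the hierarchy interleave with those of the Weisfeiler-Lehman (W-L) algorithm.
Together with the graphs of Cai, F\"urer and Immerman \cite{CFI}, this shows that the rank is $\Omega(n)$ in the worst case.
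Grohe and Otto \cite{GO} later proved that the interleaving is strict, and a linear lower bound is also known for the Lasserre hierarchy \cite{OWWZ}.
Since $n$ levels always suffice, what remains is the leading constant.
In this paper we improve the known bounds on it from both sides.

\subsection{Background}

Let $G$ and $H$ be simple graphs on $n$ vertices with adjacency matrices $A_G$ and $A_H$, and let $\Psi_{G,H}$ be the set of permutation matrices of isomorphisms from $G$ to $H$.
Tinhofer \cite{Tinhofer} studied the relaxation
\[\T_{G,H}=\{X\in[0,1]^{n\times n}: A_GX=XA_H,\ X\mathbf 1=X^T\mathbf 1=\mathbf 1\}.\]
A second relaxation $\Q_{G,H}$ replaces $A_GX=XA_H$ by the equations $X_{u_1v_1}X_{u_2v_2}=0$, imposed whenever exactly one of $\{u_1,u_2\}$ and $\{v_1,v_2\}$ is an edge.
We write $\T^k_{G,H}$ and $\Q^k_{G,H}$ for the $k$th Sherali-Adams relaxations, indexed as in \cite{Malkin}. Section \ref{sec:SA} recalls the explicit form of $\Q^k_{G,H}$.

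\begin{theorem}[{Malkin \cite[Theorem 1.2 and Lemma 1.3]{Malkin}}]\label{thm:malkin}
We have $\conv(\Psi_{G,H})\subseteq\Q^{k+1}_{G,H}\subseteq\T^k_{G,H}\subseteq\Q^k_{G,H}$.
For $k>1$, the $k$-dim W-L algorithm distinguishes $G$ from $H$ exactly when $\Q^{k+1}_{G,H}=\emptyset$.
\end{theorem}

The \emph{W-L dimension} of $G$ is the least $k$ for which the $k$-dim W-L algorithm distinguishes $G$ from every graph not isomorphic to it.
Pikhurko, Veith and Verbitsky \cite{PVV} placed its maximum over $n$-vertex graphs between $0.00465n$ and $n/2+O(1)$.
Kiefer and Neuen \cite{KN} obtained $n/96-o(n)$ and $n/4+o(n)$.
The best bounds known to us are $0.0105027n-o(n)$ and $3n/20+o(n)$, due to Schneider and Schweitzer \cite{SS}.
By Theorem \ref{thm:malkin}, these results also bound the level at which $\T^k_{G,H}$ becomes empty for non-isomorphic graphs.
They do not address convergence to a non-empty convex hull.

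\subsection{Our Contribution}

Our first theorem bounds the rank for every pair of graphs.

\begin{theorem}\label{thm:hull}
There is a function $k(n)=n/11+o(n)$ such that $\T^{k(n)}_{G,H}=\conv(\Psi_{G,H})$ for all graphs $G$ and $H$ on $n$ vertices.
\end{theorem}

Fewer levels suffice for the isomorphism and automorphism problems.

\begin{theorem}\label{thm:empty}
There is a function $k(n)=n/12+o(n)$ with the following property for all graphs $G$ and $H$ on $n$ vertices.
If $X\in\T^{k(n)}_{G,H}$ and $X_{uv}>0$, then some isomorphism from $G$ to $H$ maps $u$ to $v$.
In particular, $\T^{k(n)}_{G,H}$ is empty if $G\not\cong H$, and $\T^{k(n)}_{G,G}$ is a single point if $G$ is asymmetric.
\end{theorem}

In the other direction, we more than double the known constant.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there are non-isomorphic graphs $G$ and $H$ on $n$ vertices such that $\Q^{k+1}_{G,H}$, and hence $\T^k_{G,H}$, is non-empty for all $k\le n/42-3$.
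\end{theorem}

Theorem \ref{thm:malkin} translates the last two results as follows.

\begin{corollary}
The largest W-L dimension of an $n$-vertex graph is at least $n/42-O(1)$ and at most $n/12+o(n)$.
\end{corollary}

The ratio between the upper and the lower bound thus falls from more than $14$ to $3.5$. We do not determine the exact constant.

The outline of our upper bounds follows Schneider and Schweitzer \cite{SS}: bound the sizes of the vertex classes, discard redundant classes, individualize vertices while a potential drops quickly, and finish with a width bound for sparse graphs.
They control the last two steps by classifying the possible connections to small classes.
We instead decompose the coherent algebra into simple ideals.
This turns isomorphism into a system of equality constraints on a weighted hypergraph, and treats classes of all sizes alike.
We order the hypergraph by a variant of the Gaussian sweep of Gaspers \cite{Gaspers}, which builds on work of Lyons \cite{Lyons}.
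The step from $n/11$ to $n/12$ uses duality over $\mathbb F_2$.
Theorem \ref{thm:lower} applies the usual construction of \cite{CFI}, with a better bound on the treewidth of random cubic graphs.

Section \ref{sec:comb} develops the combinatorial reductions, and Section \ref{sec:SA} shows what they cost in the hierarchy.
Section \ref{sec:comparison} relates width to rank and proves the three theorems.
Two probabilistic lemmas are proved in the Appendix.

\section{Combinatorial Reductions}\label{sec:comb}

In this section, we attach a hypergraph to a coherent configuration. We show that either one individualization makes substantial progress or the hypergraph is sparse.

\subsection{Coherent Configurations}

A \emph{structure} $\X$ on a finite set $V$ is a coloring of $V\times V$ in which no color occurs both on and off the diagonal.
A graph is a structure with the colors ``equal'', ``adjacent'' and ``non-adjacent''.
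A \emph{partial isomorphism} from $\X$ to a structure $\X'$ on $V'$ is a map from some $S\subseteq V$ to $V'$ that preserves the colors of all pairs in $S\times S$. Such a map is injective.

We use the following standard notions and facts (see \cite{CP}).
A structure is \emph{coherent} if the set of its color classes, called \emph{basis relations}, is closed under transposition, and their adjacency matrices $M_R$ span a real algebra $\A$.
The diagonal classes then partition $V$ into \emph{fibers}.
Each basis relation $R$ lies in $A\times B$ for some fibers $A$ and $B$, and the size of $aR=\{b:(a,b)\in R\}$, its \emph{valency}, is the same for all $a\in A$.
Let $r_{AB}$ be the number of basis relations in $A\times B$.
If $W$ is a union of fibers, then the induced structure $\X[W]$ is coherent, and the coordinate projection $I_W$ belongs to $\A$.

The $2$-dim W-L algorithm repeatedly appends to the color of $(u_1,u_2)$ the color of $(u_2,u_1)$ and the multiset, over $u\in V$, of the pairs of colors of $(u_1,u)$ and $(u,u_2)$.
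After $|V|^2$ rounds it has produced a coherent structure, the \emph{closure}.
To \emph{individualize} a point $a$ is to give $(a,a)$ a new color and take the closure. We denote the result by $\X_a$.
If $R$ is a basis relation of $\X$, then $aR$ is a union of fibers of $\X_a$.

For the rest of this section $\X$ is coherent.
A basis relation of valency one is a surjective function from a fiber $A$ to a fiber $B$, and we then say that $A$ \emph{dominates} $B$.
These functions are closed under composition.
Hence domination is transitive, and the functions from $A$ to itself form a group acting semiregularly on $A$.

\begin{definition}
A fiber is a \emph{Klein fiber} if it has four points and this group is $\mathbb Z_2\times\mathbb Z_2$.
A \emph{core} is a set $\C$ of fibers such that every fiber is dominated by a member of $\C$.
\end{definition}

\subsection{The Constituent Hypergraph}

The algebra $\A$ is closed under transposition, so it is a direct sum of simple ideals $\A_\chi$.
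We call the indices $\chi$ \emph{constituents}.
The identity $P_\chi$ of $\A_\chi$ is a symmetric matrix and is central in $\A$.
Let $U_\chi=P_\chi\R^V$, and let $D_\chi$ be the number of simple summands of this $\A$-module.
A fiber $A$ \emph{carries} $\chi$ if $P_\chi I_A\neq0$.
The all-ones matrices of the blocks $A\times B$ span one of the simple ideals. We call its constituent \emph{trivial}; every fiber carries it.

If $A$ carries $\chi$, then $I_A$ is non-zero on each simple summand of $U_\chi$, so $\dim I_AU_\chi\ge D_\chi$.
If $A$ and $B$ both carry $\chi$, then $I_A\A_\chi I_B\ne0$ because $\A_\chi$ is simple.
Since $r_{AB}=\dim I_A\A I_B$, we obtain
\begin{align}
\textstyle\sum\{D_\chi:\chi\text{ non-trivial, carried by }A\}&\le|A|-1,\label{eq:weight}\\
|\{\chi:\chi\text{ non-trivial, carried by }A\text{ and }B\}|&\le r_{AB}-1.\label{eq:rank}
\end{align}

\begin{definition}
Let $\C$ be a core. The hypergraph $\Hy(\C)$ has node set $\C$.
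Each non-trivial constituent $\chi$ carried by at least two members of $\C$ gives a hyperedge $e$, which consists of those members and has weight $D_e=D_\chi$.
\end{definition}

Our hypergraphs may have repeated hyperedges.
The \emph{degree} $d(A)$ of a node is the number of hyperedges containing it, and its \emph{load} is $K(A)=\sum_{e\ni A}|e|$.
Two distinct nodes are \emph{neighbors} if they share a hyperedge.
A node is \emph{ordinary} if its load is at most $6$.
It is \emph{special} if it is a Klein fiber lying in exactly three hyperedges, of sizes $3$, $2$ and $2$.
By (\ref{eq:weight}), the hyperedges at a special node have weight one.

\subsection{Reduced Configurations}

Let $g\in\{9/5,\,2\}$ and $L_g=2+5g$, so that $L_{9/5}=11$ and $L_2=12$.
Put $f_g(x)=x-g$ for integers $x\ge4$, and $f_g(x)=0$ for $x\le3$.
This function is superadditive, and $f_g(x)\le x-g$ for all $x\ge2$.

\begin{definition}
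The \emph{potential} $\Phi_g(\X)$ is the minimum of $\sum_{A\in\C}f_g(|A|)$ over all cores $\C$.
A core is \emph{optimal} if it attains this minimum and is minimal under inclusion.
We call $\X$ \emph{$g$-reduced} if $\Phi_g(\X)-\Phi_g(\X_a)<L_g$ for every point $a$.
\end{definition}

\begin{lemma}\label{lem:reduced}
Let $\X$ be $g$-reduced and let $\C$ be an optimal core.
Then every node of $\Hy(\C)$ of positive degree has at least four points and is ordinary or special.
If $g=9/5$, then every special node has a neighbor with at least five points.
\end{lemma}
\begin{proof}
No member of $\C$ dominates another.
So if $A$ and $B$ are neighbors, then $A\times B$ contains at least two basis relations, each of valency at least two.
Thus $|B|\ge4$, and by symmetry $|A|\ge4$.

Fix a node $A$ of positive degree $d$ and load $K$, and fix $a\in A$.
A function between fibers of $\X$ that is a basis relation splits into such functions between fibers of $\X_a$.
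Hence the fibers of $\X_a$ that lie in members of $\C$ form a core of $\X_a$.
By superadditivity,
\[L_g>\Phi_g(\X)-\Phi_g(\X_a)\ge\sum_{B\in\C}\ell_B,\qquad\text{where }\ \ell_B=f_g(|B|)-\sum_{R\subseteq A\times B}f_g(|aR|)\ge0.\]
For a neighbor $B$ we have $\ell_B\ge g(r_{AB}-1)$.
By (\ref{eq:rank}), the neighbors together contribute at least $gN$, where $N=K-d$.
Let $r=r_{AA}\ge d+1$, and let $t$ be the number of basis relations of valency one in $A\times A$. Then
\begin{equation}\label{eq:loss}
\ell_A\ge t+g(r-t-1)\qquad\text{and}\qquad\ell_A+gN<2+5g.
\end{equation}

Suppose that $K\ge7$. Since $K\ge2d$, we have $N\ge4$.
If $t\le2$, then $\ell_A+gN\ge gK-t(g-1)\ge2+5g$, contrary to (\ref{eq:loss}). So $t\ge3$.
If $r>t$, then $\ell_A\ge t\ge3$. If $r=t$, then $t=|A|$ and $\ell_A=|A|-g\ge2$.
In both cases (\ref{eq:loss}) forces $N=4$, and therefore $d\ge3$ and $\ell_A<2+g\le4$.
This leaves only $(t,r)=(3,4)$ and $t=r=|A|\in\{4,5\}$.

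The matrices $P_\chi I_A$, for $\chi$ carried by $A$, are symmetric and linearly independent, and there are at least $d+1\ge4$ of them.
In each remaining case, if the group of order $t$ is cyclic, then the symmetric matrices in $I_A\A I_A$ form a space of dimension only three.
So $A$ is a Klein fiber, $d=3$ and $K=7$. That is, $A$ is special.

Finally, suppose that $g=9/5$ and that every neighbor $B$ of the special node $A$ has four points.
Then $A\times B$ consists of two relations of valency two, so by (\ref{eq:rank}) there are four distinct neighbors.
Each of them, and $A$ itself, contributes $f_g(4)=11/5$.
The total is $11=L_g$, a contradiction.
\end{proof}

\subsection{Orderings}

The \emph{width} of an ordering of the nodes of a weighted hypergraph is the maximum, over all prefixes, of the total weight of the hyperedges that meet both the prefix and its complement.
From now on, when a bound $s$ is fixed, $o(n)$ denotes a function of $n$ and $s$ alone.
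The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:sweep}
Fix $s$. A hypergraph with at most $n$ nodes, degrees at most $4$, hyperedges of size $2$ or $3$, and weights $D_e\le s$ has an ordering of width at most
\[\sum_A\sum_{e\ni A}D_e\bigl(\kappa_{d(A)}+\eta_{|e|}\bigr)+o(n),\]
where $\kappa_1=\kappa_2=\eta_2=0$, $\kappa_3=1/18$, $\kappa_4=1/12$ and $\eta_3=1/21$.
\end{lemma}

\begin{lemma}\label{lem:width}
Fix $s$. Consider a hypergraph with positive integer weights and hyperedges of size at least two, whose nodes are at most $n$ fibers of size at most $s$.
Suppose that every node $A$ of positive degree has $|A|\ge4$, is ordinary or special, and lies in hyperedges of total weight at most $|A|-1$.
\begin{enumerate}
\item If every special node has a neighbor with at least five points, then some ordering has width at most $\frac1{11}\sum_Af_{9/5}(|A|)+o(n)$.
\item If no hyperedge of size three contains two special nodes, then some ordering has width at most $\frac1{12}\sum_Af_2(|A|)+o(n)$.
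\end{enumerate}
\end{lemma}
\begin{proof}
Nodes of degree zero may be ignored.
A node in a hyperedge of size at least four is ordinary. It therefore lies in at most one other hyperedge, and in that case the two sizes are $4$ and $2$.
Contract each hyperedge of size at least four to one node, and delete the hyperedges that become singletons.
Lemma \ref{lem:sweep} applies to the result.
Replacing each contracted node by its at most six members increases the width by at most $6s$.

Charge each term of the sum in Lemma \ref{lem:sweep} to the original node from which it comes. A node $A$ pays at most
\[\begin{array}{ll}
(|A|-2)/12&\text{if it lies in a contracted hyperedge,}\\
(|A|-1)/18&\text{if it is ordinary of degree three, so that its hyperedges have size two,}\\
(|A|-1)/21&\text{if it is any other ordinary node,}\\
3/18+1/21&\text{if it is special.}
\end{array}\]
The first three amounts are at most $(|A|-2)/12$, which is less than $(|A|-9/5)/11$.

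(1) Each special node passes $1/70$ to a neighbor with at least five points, and keeps $1/5=f_{9/5}(4)/11$.
A recipient in a contracted hyperedge receives only once. Any other recipient has at most four neighbors.
For $x\ge5$, both $(x-2)/12+1/70$ and $(x-1)/18+4/70$ are less than $(x-9/5)/11$.

(2) Each special node passes $1/42$ to each of the other two members of its hyperedge of size three, and keeps $1/6=f_2(4)/12$.
A recipient $A$ is of the third kind and has degree at most two.
If it receives once, it pays at most $(2|A|-1)/42$.
If it receives twice, both of its hyperedges have weight one and it pays $1/7$.
Both amounts are at most $(|A|-2)/12$, since $|A|\ge4$.
\end{proof}

\section{Sherali-Adams Relaxations}\label{sec:SA}

In this section, we extend the relaxations from graphs to structures and reduce the upper bounds to the case of reduced structures with bounded fibers.

\subsection{Local Distributions}

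Let $\X$ and $\X'$ be structures on sets $V$ and $V'$ of equal size.
A \emph{solution of level $k$} is a family of numbers $Y_I\ge0$, indexed by the sets $I\subseteq V\times V'$ with $|I|\le k$, such that $Y_\emptyset=1$, $Y_I=0$ unless $I$ is a partial isomorphism, and
\[\sum_{w\in V'}Y_{I\cup\{(u,w)\}}=\sum_{w\in V}Y_{I\cup\{(w,v)\}}=Y_I\qquad\text{for all }|I|<k,\ u\in V,\ v\in V'.\]
Its \emph{matrix} $X$ has entries $X_{uv}=Y_{\{(u,v)\}}$.
For graphs, these matrices form $\Q^k_{G,H}$ \cite[Section 3.3]{Malkin}.
For $|S|\le k$, the numbers $Y_I$ define a probability distribution $\mu_S$ on the partial isomorphisms with domain $S$, and these distributions are consistent under restriction.

\begin{definition}
Let $\rc(\X)$ be the least $k\ge3$ such that, for every $\X'$, the matrix of every solution of level $k$ is a convex combination of isomorphisms.
Let $\ri(\X)$ be the least $k\ge3$ such that a solution of level $k$ exists only if $\X'\cong\X$.
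\end{definition}

Statements about $\rho$ apply to both parameters. The first part of the next lemma is essentially contained in \cite{AM,Malkin}.

\begin{lemma}\label{lem:condition}
A solution of level $k\ge3$ for $(\X,\X')$ is also a solution for their closures.
If such a solution exists and $\X$ is coherent, then $\X'$ is coherent, and matching equal colors defines an algebra isomorphism $\varphi:\A\to\A'$ that preserves transposes, valencies and fiber sizes.
Moreover, $\rho(\X)\le1+\rho(\X_a)$ for every structure $\X$ and point $a$.
\end{lemma}
\begin{proof}
Let $I=\{(u_1,v_1),(u_2,v_2)\}$ satisfy $Y_I>0$.
The matrix $(Y_{I\cup\{(u,v)\}}/Y_I)_{u,v}$ is doubly stochastic, so its support contains a bijection $\psi$.
Every subset of $I\cup\{(u,\psi(u))\}$ has a positive value.
By induction on the rounds, for all such $I$ at once, the $2$-dim W-L algorithm gives $(u_1,u_2)$ and $(v_1,v_2)$ the same color.
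This proves the first claim.
Every pair of either structure occurs in some such $I$.
So if $\X$ is coherent, then $\X'$ has the same colors, transposes and structure constants, which proves the second.

For each $v$ with $X_{av}>0$, the numbers $Y_{I\cup\{(a,v)\}}/X_{av}$ form a solution of level $k-1$ for the structures in which $(a,a)$ and $(v,v)$ have a new color.
If $X^v$ is its matrix, then $X=\sum_vX_{av}X^v$. The last claim now follows from the first.
\end{proof}

\subsection{Bounding the Fibers}

The following lemma rests on Zemlyachenko's valence reduction \cite{ZKT}.
Similar reductions for the W-L dimension appear in \cite{KN,SS}. We include a proof because we also need it for $\rc$.

\begin{lemma}\label{lem:bounded}
Let $q\ge3$ be an integer and let $\X$ be a structure on $n$ points.
There is a coherent structure $\mathfrak Y$ on at most $n$ points, with fibers of size at most $(2q)^{2q}$, such that $\rho(\X)\le\rho(\mathfrak Y)+2n/q+q$.
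\end{lemma}
\begin{proof}
By Lemma \ref{lem:condition} we may assume that $\X$ is coherent.
Call a fiber \emph{large} if it has at least $2q$ points.
Suppose that there are a point $a$ and a large fiber $B$ such that every set $aR\subseteq B$ misses at least $q$ points of $B$.
Then individualizing $a$ lowers $\sum_A\max(0,|A|-q)$ by at least $q$, whether none, one or several of these sets have more than $q$ points.
After at most $n/q$ individualizations no such pair remains. We again call the structure $\X$.

Now for every fiber $A$ and large fiber $B$, one basis relation $R\subseteq A\times B$ has $|B\setminus aR|<q$ for all $a\in A$, and so contains more than half of $A\times B$.
Let $F$ be the graph that joins two distinct points unless they form a pair in such a relation or its transpose.
Each point has fewer than $2q$ neighbors in each fiber, and the color of a pair of distinct non-adjacent points depends only on their fibers.
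Adjacency in $F$ is a union of basis relations, and hence so is the relation of lying in the same component.
Thus the union $V_0$ of the components with at most $q$ points is a union of fibers. Let $V_1=V\setminus V_0$.

Given a solution for $(\X,\X')$, the same colors define $F'$, $V_0'$ and $V_1'$ with the same properties, by Lemma \ref{lem:condition}.
The solution restricts to both parts, and any isomorphisms of the two parts unite to an isomorphism.
Hence $\rho(\X)\le\max\{\rho(\X[V_0]),\rho(\X[V_1])\}$.

We claim that $\rho(\X[V_0])\le q$.
In a solution of level $q$, each map in the support of $\mu_C$ sends the component $C$ onto a component $C'$ of $F'$. Let $z_{CC'}$ be the probability of the image $C'$.
For $v\in C'$ we have $z_{CC'}=\sum_{u\in C}X_{uv}$, so $z$ is doubly stochastic.
By Birkhoff's theorem there is a random bijection between the components with mean $z$.
Given this bijection, map each $C$ according to $\mu_C$ conditioned on its image.
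The result is a random isomorphism with mean $X$, which proves the claim.

In $V_1$, choose a maximal set $Z$ of points at pairwise distance more than $2q$ in $F$.
The balls of radius $q$ around them are disjoint and have more than $q$ points each, so $|Z|\le n/q$.
Obtain $\mathfrak Y$ from $\X[V_1]$ by individualizing the points of $Z$.
If an edge of $F$ joins fibers $A$ and $B$ of $\mathfrak Y$, then every point of $B$ has a neighbor in $A$, so $|B|\le2q|A|$.
Every point is within distance $2q$ of $Z$, and the bound on the fibers follows.
\end{proof}

\begin{corollary}\label{cor:reduction}
Suppose that, for each fixed $s$, every $g$-reduced structure $\X$ with at most $n$ points and fibers of size at most $s$ satisfies $\rho(\X)\le\Phi_g(\X)/L_g+o(n)$.
Then every structure on $n$ points satisfies $\rho\le n/L_g+o(n)$.
\end{corollary}
\begin{proof}
Fix $q$ and take $\mathfrak Y$ from Lemma \ref{lem:bounded}. Its potential is at most $n$.
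While the structure is not $g$-reduced, individualize a point that lowers the potential by at least $L_g$. Fibers only shrink in this process.
If it takes $j$ steps, then $\rho(\mathfrak Y)\le j+(n-jL_g)/L_g+o(n)=n/L_g+o(n)$.
Since $q$ is arbitrary, the result follows.
\end{proof}

\section{Comparison of Width and Rank}\label{sec:comparison}

In this section, we prove the main theorems.
Until Section \ref{sec:lower}, $\X$ is coherent with fibers of size at most $s$, and we are given a solution of level $k\ge3$ for $(\X,\X')$ with matrix $X$.
Primes denote the corresponding objects of $\X'$, and $\R^{V'}$ is an $\A$-module through $\varphi$.
We write $\delta_a$ for the unit vector of a point $a$.

\subsection{Labels and Gluing}

Let $W$ be a union of fibers, and let $\pi$ map each fiber $A\subseteq W$ bijectively to $A'$.
Define $\Pi$ by $\Pi\delta_a=\delta_{\pi(a)}$ for $a\in W$, and $\Pi\delta_a=0$ otherwise.
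Then $\pi$ is a partial isomorphism if and only if
\begin{equation}\label{eq:intertwine}
\Pi M=\varphi(M)\Pi\qquad\text{for all }M\in I_W\A I_W.
\end{equation}
The next lemma splits this condition into one equality constraint for each constituent.

\begin{lemma}\label{lem:label}\leavevmode
\begin{enumerate}
\item Let $\pi$ be a partial isomorphism on $W$, and let some fiber in $W$ carry $\chi$. Then a unique module homomorphism $U_\chi\to U'_\chi$ agrees with $\Pi$ on $I_WU_\chi$. We call it the \emph{$\chi$-label} of $\pi$.
\item Partial isomorphisms $\pi_A$ on the fibers $A\subseteq W$ unite to a partial isomorphism if and only if, for each non-trivial $\chi$, those $\pi_A$ for which $A$ carries $\chi$ have the same $\chi$-label.
\item If $A$ carries $\chi$, there is a set $T\subseteq A$ with $|T|\le D_\chi$ such that the $\chi$-label of a partial isomorphism on $A$ is determined by its values on $T$.
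\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\A_\chi$ is simple and $P_\chi I_W\ne0$, we can write $P_\chi=\sum_jM_jN_j$ with $M_j\in\A_\chi I_W$ and $N_j\in I_W\A_\chi$.
Hence the vectors $Mx$ with $M\in\A_\chi I_W$ and $x\in I_WU_\chi$ span $U_\chi$, which gives uniqueness.
Put $\lambda=\sum_j\varphi(M_j)\Pi N_j$.
For $M\in\A_\chi I_W$, equation (\ref{eq:intertwine}) applied to $N_jM$ gives $\lambda M=\varphi(M)\Pi$.
So $\lambda(NMx)=\varphi(N)\lambda(Mx)$ for all $N\in\A$, and $\lambda$ is a homomorphism.
Taking $M=P_\chi I_W$ shows that it agrees with $\Pi$ on $I_WU_\chi$.

(2) If the union is a partial isomorphism, then by uniqueness its label is the label of each $\pi_A$.
Conversely, it suffices to check (\ref{eq:intertwine}) for non-zero $M\in I_A\A_\chi I_B$.
For the trivial constituent this is immediate.
Otherwise $A$ and $B$ carry $\chi$, and their common label $\lambda$ gives $\Pi M=\lambda M=\varphi(M)\lambda P_\chi I_B=\varphi(M)\Pi$.

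(3) The vectors $P_\chi\delta_a$ with $a\in A$ generate the module $U_\chi$, which has length $D_\chi$. So at most $D_\chi$ of them already generate it.
The label sends $P_\chi\delta_a$ to $\varphi(P_\chi)\delta_{\pi(a)}$.
\end{proof}

A \emph{constraint hypergraph} is a hypergraph on a set of fibers in which each hyperedge $e$ has a constituent $\chi(e)$, carried by all its members, and has weight $D_{\chi(e)}$. An example is $\Hy(\C)$.
A family of partial isomorphisms $\pi_A$, one on each node, \emph{satisfies} it if the members of each hyperedge $e$ have equal $\chi(e)$-labels.
We now glue local distributions along an ordering, as is standard for problems of bounded treewidth \cite{BO,WJ}.

\begin{lemma}\label{lem:glue}
If a constraint hypergraph has an ordering of width $w$ and $k\ge w+2s$, then there is a random family that always satisfies it and in which each $\pi_A$ has distribution $\mu_A$.
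\end{lemma}
\begin{proof}
Let $A_1,\dots,A_p$ be the ordering.
For each hyperedge $e$, choose a set $T_e$ in its first member by Lemma \ref{lem:label}(3).
Let $S_i$ be the union of $A_i$ and the sets $T_e$ for which $e$ meets both $\{A_1,\dots,A_{i-1}\}$ and $\{A_i,\dots,A_p\}$.
Then $|S_i|\le w+s$ and $S_i\setminus A_i\subseteq S_{i-1}$, where $S_0=\emptyset$.
For $i=1,\dots,p$, draw $\pi_{A_i}$ from $\mu_{S_i}$ conditioned on the values already chosen on $S_i\setminus A_i$.
By induction, the values on $S_i$ have distribution $\mu_{S_i}$.

Let $A$ be the first member of $e$, and let $A_i$ be another member.
The chosen values on $T_e\cup A_i\subseteq S_i$ have positive probability under $\mu_{T_e\cup A_i}$.
Since $k\ge2s$, they extend to a partial isomorphism $\sigma$ on $A\cup A_i$.
By Lemma \ref{lem:label}, the maps $\pi_A$, $\sigma|_A$ and $\sigma|_{A_i}=\pi_{A_i}$ have the same $\chi(e)$-label.
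\end{proof}

\begin{lemma}\label{lem:extend}
A partial isomorphism $\pi$ on the union of a core $\C$ extends to an isomorphism.
If $\pi$ is random and $\pi|_A$ has distribution $\mu_A$ for all $A\in\C$, then the extension has mean $X$.
\end{lemma}
\begin{proof}
For each fiber $B$, choose a basis relation $\sigma_B$ that is a function from a member of $\C$ onto $B$, taking the identity if $B\in\C$.
For a basis relation $R\subseteq B\times C$, we have $(\sigma_B(a),\sigma_C(c))\in R$ exactly when the $(a,c)$ entry of $M_{\sigma_B}M_RM_{\sigma_C}^T$ is one.
This matrix lies in $\A$, so the condition is equivalent to $(\sigma'_B(\pi(a)),\sigma'_C(\pi(c)))\in R'$.
Taking $R$ diagonal shows that $\sigma_B(a)\mapsto\sigma_B'(\pi(a))$ is well defined, and the general case shows that it is an isomorphism.
Every partial isomorphism on $\{a,\sigma_B(a)\}$ obeys the same rule, so the image of $\sigma_B(a)$ has distribution $\mu_{\{\sigma_B(a)\}}$.
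\end{proof}

\subsection{Convergence to the Convex Hull}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Let $\X$ be $9/5$-reduced with optimal core $\C$.
By Lemmas \ref{lem:reduced} and \ref{lem:width}(1), $\Hy(\C)$ has an ordering of width $w\le\Phi_{9/5}(\X)/11+o(n)$.
If $k\ge w+2s$, then Lemmas \ref{lem:glue}, \ref{lem:label}(2) and \ref{lem:extend} give a random isomorphism with mean $X$.
Thus $\rc(\X)\le\Phi_{9/5}(\X)/11+o(n)$.
By Corollary \ref{cor:reduction}, every graph $G$ on $n$ vertices has $\rc(G)\le n/11+o(n)$.
For $k\ge\rc(G)$ we have $\Q^k_{G,H}\subseteq\conv(\Psi_{G,H})$, and Theorem \ref{thm:malkin} completes the proof.
\end{proof}

\subsection{Non-isomorphic Graphs}

Klein fibers encode parity equations, as is familiar from \cite{CFI,FKV}.
A contradiction among such equations is a sum in which variables cancel in pairs.
This lets us break up the hyperedges that contain several Klein fibers.

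\begin{lemma}\label{lem:pairing}
Let $\C$ be a core and suppose that $\X\not\cong\X'$. There is a constraint hypergraph $\Hy^*$ on a subset of $\C$ such that
\begin{enumerate}
\item no family satisfies $\Hy^*$;
\item the hyperedges of $\Hy^*$ with a given constituent are disjoint subsets of the corresponding hyperedge of $\Hy(\C)$; and
\item every hyperedge of size at least three contains at most one Klein fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of Klein fibers in $\C$, let $W$ be the union of the other members of $\C$, and let $\Sigma$ be the set of non-trivial constituents carried by members of $\mathcal K$.

Let $A\in\mathcal K$. Then $I_A\A I_A\cong\R^4$ is the group algebra of $\mathbb Z_2\times\mathbb Z_2$, and each $I_A\A_\chi I_A$ is simple or zero.
So $A$ carries exactly three non-trivial constituents, and their spaces $I_AU_\chi$ are the lines of the three non-trivial characters.
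The same holds for $A'$, and the partial isomorphisms on $A$ are the four equivariant bijections $A\to A'$.

Let $\chi$ be one of these constituents. The line $I_AU_\chi$ generates $U_\chi$.
Hence all endomorphisms of $U_\chi$ are scalars, and all homomorphisms $U_\chi\to U'_\chi$ are multiples of one label $\theta_\chi$, which we fix for each $\chi\in\Sigma$.
As $\varphi$ preserves transposes, $\theta_\chi^T\theta_\chi$ is an endomorphism, and so a scalar.
Every label preserves lengths on a non-zero subspace.
It follows that $\theta_\chi$ is an isometry, and that every $\chi$-label equals $(-1)^{x_\chi}\theta_\chi$ for some $x_\chi\in\mathbb F_2$, which we call its \emph{sign}.
Composing a partial isomorphism on $A$ with a group element multiplies its three labels by the three character values.
So the sign triples of the four partial isomorphisms on $A$ are exactly the solutions of one equation
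\[E_A:\quad\sum_{\chi\in\Sigma\text{ carried by }A}x_\chi=b_A.\]

Let $\Lambda$ be the set of $x\in\mathbb F_2^\Sigma$ for which some partial isomorphism on $W$ has sign $x_\chi$ at every $\chi\in\Sigma$ carried by a fiber in $W$.
If $\pi_1,\pi_2,\pi_3$ are partial isomorphisms on $W$, then so is $\pi_1\pi_2^{-1}\pi_3$, and its signs are the sums of theirs.
So $\Lambda$ is empty or an affine subspace.
No $x\in\Lambda$ satisfies all the equations $E_A$, since Lemmas \ref{lem:label}(2) and \ref{lem:extend} would then give an isomorphism.
If $\Lambda\neq\emptyset$, the residuals of these equations thus range over an affine subspace of $\mathbb F_2^{\mathcal K}$ that avoids zero, and some linear form equals one on that subspace.
In other words, there is $\mathcal K_0\subseteq\mathcal K$ such that the sum $E$ of the equations $E_A$ with $A\in\mathcal K_0$ fails at every $x\in\Lambda$.
If $\Lambda=\emptyset$, this holds with $\mathcal K_0=\emptyset$.

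The nodes of $\Hy^*$ are the members of $\mathcal K_0$ and of $\C\setminus\mathcal K$.
For each non-trivial $\chi$, divide its carriers in $\mathcal K_0$ into pairs, with at most one left over, and make each pair a hyperedge.
Let $e_\chi$ consist of the leftover fiber, if any, and the carriers of $\chi$ in $\C\setminus\mathcal K$. Make $e_\chi$ a hyperedge if it has at least two members.
Properties (2) and (3) are clear.

Suppose that a family satisfies $\Hy^*$.
By Lemma \ref{lem:label}(2), it gives a partial isomorphism on $W$.
For $\chi\in\Sigma$, let $x_\chi$ be the common sign on $e_\chi$, or zero if $e_\chi$ is empty. Then $x\in\Lambda$.
The signs of each $\pi_A$ with $A\in\mathcal K_0$ satisfy $E_A$.
When we add these identities, the paired terms cancel, and we find that $x$ satisfies $E$. This contradiction proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:empty}]
Let $\X$ be $2$-reduced with optimal core $\C$, and suppose that $\X\not\cong\X'$.
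Passing from $\Hy(\C)$ to $\Hy^*$ increases neither the load nor the total weight at any node, and a special node either stays special or becomes ordinary.
By Lemmas \ref{lem:reduced} and \ref{lem:width}(2), $\Hy^*$ has an ordering of width $w\le\Phi_2(\X)/12+o(n)$.
No family satisfies $\Hy^*$, so $k<w+2s$ by Lemma \ref{lem:glue}.
Thus $\ri(\X)\le\Phi_2(\X)/12+o(n)$.
By Corollary \ref{cor:reduction}, every structure on $n$ points has $\ri\le n/12+o(n)$.

Let $k(n)$ exceed the maximum of $\ri$ over these structures by one, and let $X\in\T^{k(n)}_{G,H}\subseteq\Q^{k(n)}_{G,H}$ have $X_{uv}>0$.
Conditioning on $(u,v)$ as in Lemma \ref{lem:condition} gives a solution of level $k(n)-1$ for the graphs with $u$ and $v$ recolored. These two structures are therefore isomorphic.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

The following lemma is proved in the Appendix. The corresponding constant in \cite{SS} is $0.04201$.

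\begin{lemma}\label{lem:tw}
For every sufficiently large even $m$, some connected cubic graph on $m$ vertices has treewidth greater than $2m/21-1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $F$ be a connected cubic graph on $m$ vertices, and let $b:V(F)\to\mathbb F_2$.
The graph $G_b$ has the $4m$ vertices $(v,S)$, where $S$ is a set of edges at $v$ whose size has parity $b(v)$.
Vertices $(u,S)$ and $(v,T)$ are adjacent if $uv$ is an edge of $F$ that lies in both or neither of $S$ and $T$.
Let $b$ and $b'$ have different sums.
It is known that $G_b\not\cong G_{b'}$, and that the $k$-dim W-L algorithm does not distinguish these graphs if $F$ has treewidth at least $k+1$ (see \cite[Sections 3 and 4]{Neuen}, which builds on \cite{CFI,DR,Roberson}).

Take the largest even $m$ with $4m\le n$, and take $F$ from Lemma \ref{lem:tw}. Its treewidth exceeds $n/42-2$.
Add $n-4m$ isolated vertices to both graphs, which preserves both properties, and apply Theorem \ref{thm:malkin}.
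\end{proof}

\section{Appendix}

It remains to prove the two probabilistic lemmas.
For unweighted graphs, bounds of the first kind are due to Gaspers \cite{Gaspers}. We adapt his sweep to weights and to hyperedges of size three.

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
Nodes of degree zero may be ignored.
For probability distributions $\mu$ and $\nu$ on a finite set, let $\angle(\mu,\nu)$ be the angle between the unit vectors $\sqrt\mu$ and $\sqrt\nu$.
This is a metric, and it is $O(\sqrt\varepsilon)$ if the total variation distance is at most $\varepsilon$.
By the Cauchy-Schwarz inequality, mixtures satisfy
\begin{equation}\label{eq:mix}
\textstyle\angle\bigl(\sum_ip_i\nu_i,\sum_iq_i\nu_i\bigr)\le\angle(p,q).
\end{equation}

Consider the following walk on the directed edges of the incidence graph of nodes and hyperedges.
From $xy$ it moves to $yz$, where $z$ is a uniformly random neighbor of $y$ other than $x$. If there is no such neighbor, it moves to $yx$.
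Fix a large integer $R$. Let $\nu_{xy}$ be the distribution of the position of the walk started at $xy$, after a number of steps chosen uniformly from $\{1,\dots,R\}$.
Write $\approx$ for total variation distance $O(1/R)$.
Then $\nu_{xy}\approx$ the average of $\nu_{yz}$ over the possible next positions $yz$.

For a node $A$, let $\nu_A$ be the average of $\nu_{Ae}$ over $e\ni A$, and put $\omega_{Ae}=\frac12(\nu_{Ae}+\nu_{eA})$.
If $A$ has degree one, then $\nu_A\approx\omega_{Ae}$.
If it has degree $d\ge2$, then $\nu_A\approx\frac1d\nu_{Ae}+(1-\frac1d)\nu_{eA}$.
The angle between $(\frac1d,1-\frac1d)$ and $(\frac12,\frac12)$ is $\pi/4-\arcsin(d^{-1/2})$, which equals $0$, $0.1699\ldots$ and $\pi/12$ for $d=2,3,4$.
So (\ref{eq:mix}) gives
\[\angle(\nu_A,\omega_{Ae})\le\pi\kappa_{d(A)}+O(R^{-1/2}).\]
If $e=\{A,B\}$, then $\omega_{Ae}\approx\omega_{Be}$.
If $e=\{A,B,C\}$, then $\omega_{Ae}\approx\frac12\nu_{eA}+\frac14\nu_{eB}+\frac14\nu_{eC}$.
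The angle between $(\frac12,\frac14,\frac14)$ and $(\frac14,\frac12,\frac14)$ is $\arccos(\frac14+\frac1{\sqrt2})=0.2939\ldots<2\pi/21$. In both cases,
\[\angle(\omega_{Ae},\omega_{Be})\le2\pi\eta_{|e|}+O(R^{-1/2}).\]

Let $\xi$ be a standard Gaussian vector indexed by the directed edges, and put $Z(\nu)=\langle\xi,\sqrt\nu\rangle$.
A fixed threshold $\tau$ separates $Z(\mu)$ from $Z(\nu)$ with probability at most $\angle(\mu,\nu)/\pi$.
Indeed, condition on the length of the projection of $\xi$ to the plane of $\sqrt\mu$ and $\sqrt\nu$.
The two events $Z\le\tau$ are then arcs of a circle that differ by a rotation through this angle.

Give each node $A$ the value $Z(\nu_A)$.
If $\tau$ separates two members of $e$, then either it separates $Z(\nu_A)$ from $Z(\omega_{Ae})$ for some $A\in e$, or it separates two of the numbers $Z(\omega_{Ae})$.
When $|e|=3$, in the second case it separates exactly two of the three pairs.
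So $e$ is cut at $\tau$ with probability at most $\sum_{A\in e}(\kappa_{d(A)}+\eta_{|e|})+O(R^{-1/2})$.

Fix thresholds that divide the real line into $R$ intervals of equal Gaussian measure.
The value of a node depends only on coordinates of $\xi$ within distance $R+1$ of it, and all degrees are bounded.
So the weight cut at each threshold and the number of nodes in each interval have variance $O_{R,s}(n)$.
By Chebyshev's inequality, for large $n$ there is an outcome in which all of them are within $n/R$ of their means.
Order the nodes by their values in this outcome.
Each prefix differs from one cut off by a threshold in at most $2n/R$ nodes.
The width therefore exceeds the stated sum by $O(snR^{-1/2})$. As $R$ is arbitrary, the lemma follows.
\end{proof}

The second proof uses the first moment method of Bollob\'as \cite{Bollobas}, with local improvements of a cut in the spirit of \cite{KM,LM}.
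We write $\Ent$ for entropy with natural logarithms.

\begin{proof}[Proof of Lemma \ref{lem:tw}]
Put $\beta=2/21$, and let $F$ be a uniformly random cubic graph on $m$ vertices.
With high probability $F$ is connected, and every bisection of $F$ has at least $m/10$ edges \cite{KM,LM}.
We estimate probabilities in the configuration model, a uniformly random perfect matching of the $3m$ half-edges. This suffices because the model gives a simple graph with probability bounded away from zero.

Suppose that $F$ has a tree decomposition with bags of size at most $\beta m$.
We may assume that the inner nodes of the tree have degree three, and that its leaves correspond bijectively to the edges of $F$, each leaf bag containing its edge.
A tree edge splits the edges of $F$ into two sides. Assign each vertex of $F$ to the side that has at least two of its edges, and direct the tree edge towards a side with at least $m/2$ vertices.
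No tree edge points to a leaf, so some inner node is a sink.
Its branches color the edges of $F$ with $1$, $2$ and $3$, and every vertex that meets two colors lies in its bag.

Let $X_i$ be the set of vertices with at least two edges of color $i$, so that $|X_i|=x_im\le m/2$.
Let $Z$, of size $zm$, be the set of vertices that meet all three colors.
Give color $i$ to all half-edges at $X_i$, and give each half-edge at $Z$ the color of its edge.
Let $cm$ be the number of edges whose halves have different colors.
Each such edge is the unique minority edge of a vertex of the bag outside $Z$, so $z+c\le\beta$.
It also follows that at most $\beta m$ edges leave each $X_i$.

\emph{Step 1: with high probability, every such coloring has some $x_i\ge0.41$.}
Let $y_i=x_i+z/3$ be the fraction of half-edges of color $i$.
We have $-x_i\ln x_i\le-x_i\ln y_i+z/3$ and $y_1y_2y_3\le1/27$.
So the logarithm of the number of half-edge colorings with given parameters, divided by $m$, is at most
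\[\Ent(x_1,x_2,x_3,z)+z\ln6\le\Ent(y)+z\ln(2\mathrm e/z).\]
Let $p$ be the distribution of the ordered pair of colors on a random directed edge.
By Stirling's formula, a fixed coloring yields a given $p$ with probability $\exp\bigl(\frac{3m}2(\Ent(p)-2\Ent(y))+o(m)\bigr)$.
The two colors differ with probability $2c/3$, so Fano's inequality gives $\Ent(p)\le\Ent(y)+\frac{2c}3\ln(3\mathrm e/c)$.
The expected number of colorings thus has exponential rate at most
\[-\tfrac12\Ent(y)+z\ln\frac{2\mathrm e}z+c\ln\frac{3\mathrm e}c\le-\tfrac12\Ent(y)+\beta\ln\frac{5\mathrm e}\beta<-\tfrac12\Ent(y)+0.473.\]
If all $x_i<0.41$, then all $y_i<0.442$, and by concavity $\Ent(y)\ge\Ent(0.442,0.442,0.116)>0.97$.
The rate is then below $-0.01$. There are only polynomially many choices of the parameters, so Step 1 follows.

\emph{Step 2: with high probability, more than $\beta m$ edges leave every set of between $0.41m$ and $m/2$ vertices.}
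Otherwise let $S$ be a largest counterexample. The bisection bound gives $|S|\le m/2-2$.
Let $N$ be the set of vertices outside $S$ with a neighbor in $S$.
No vertex of $N$ has two neighbors in $S$, and no two vertices of $N$ are adjacent, since we could otherwise add them to $S$ without enlarging the cut.
So each vertex of $N$ has one edge to $S$ and two edges to vertices outside $S\cup N$.

Now write $|S|=xm$, $|N|=cm$ and $r=1-x-c$, where $0.41\le x\le0.5$ and $c\le\beta$.
The expected number of such pairs $(S,N)$ is
\[\binom{m}{xm,\,cm,\,rm}3^{cm}\,\frac{(3xm)!}{((3x-c)m)!}\,\frac{(3rm)!}{((3r-2c)m)!}\,\frac{((3x-c)m-1)!!\,((3r-2c)m-1)!!}{(3m-1)!!}.\]
With $h(t)=t\ln t$, its exponential rate is
\[\Theta(x,c)=c\ln3-h(c)+2h(x)+2h(r)-\tfrac32h(x-c/3)-\tfrac32h(r-2c/3).\]
In our range $x,r\ge0.4$, $x-c/3\ge0.8x$ and $r-2c/3\ge0.8r$. Hence
\[\frac{\partial\Theta}{\partial c}=\ln\frac{3(x-c/3)^{1/2}(r-2c/3)^{5/2}}{cr^2}>0,\qquad
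\frac{\partial^2\Theta}{\partial x^2}=\frac2x-\frac{3/2}{x-c/3}+\frac2r-\frac{3/2}{r-2c/3}>0.\]
So $\Theta$ is at most the larger of $\Theta(0.41,\beta)=-0.0031\ldots$ and $\Theta(0.5,\beta)=-0.0134\ldots$, and Step 2 follows.

The set $X_i$ from Step 1 contradicts Step 2. With high probability, therefore, every tree decomposition of $F$ has a bag with more than $\beta m$ vertices.
\end{proof}

\end{document}
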